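# Black hole formation in rotating stellar collapse with arbitrary central and global spin parameters

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the collapse of rotating polytropes with adiabatic index $1<\Gamma\le2$ analytically in full general relativity. From simulations, Sekiguchi and Shibata proposed that black hole formation is decided by a central spin parameter $q_c$, with threshold $q_c\approx1$, and not by the global parameter $q=J/M^2$. First, we prove that a thin axial vortex resets $q_c$ to any prescribed positive value, leaves $M$ and $J$ unchanged, and changes a smooth interior evolution arbitrarily little. Then, for every pair $q,q_c>0$, we construct a cold, slowly moving, weak-field star with these parameters whose evolution forms a trapped surface. If only $q$ is prescribed, the rotation can be rigid. We also construct stars with hot cores that form a trapped surface although the enclosed spin parameter $q(j)$ is arbitrarily large at every specific angular momentum $j$. Finally, we give a necessary condition, involving the area of the horizon, that does hold in general.

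## I. INTRODUCTION

A basic question about stellar collapse is how much rotation a star can have and still produce a black hole. A Kerr black hole has $q\equiv J/M^2\le1$, where $J$ and $M$ are the angular momentum and the gravitational mass. A progenitor obeys no such bound, and only part of it need enter the hole.

The question has mostly been studied numerically. Nakamura [1] and Stark and Piran [2] found a threshold near $q=1$. Baumgarte and Shapiro [3] applied the Kerr bound to portions of a star. Sekiguchi and Shibata [4] found black holes for $q$ up to $1.77$. They introduced the spin parameter $q(j)$ of the fluid with specific angular momentum below $j$, and its central limit $q_c$. They proposed that a black hole forms for $q_c\lesssim1$ and does not form for $q_c\gtrsim1$, irrespective of $q$. Their simulations of iron cores [5] were also interpreted through the spin of the central region. Other simulated stars with $q>1$ did not form black holes [6,7], whereas very massive stellar cores with $q>1$ do [8]. Horizons in rotating dust initial data were studied in [9].

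There are also rigorous results on the formation of trapped surfaces. They include results for vacuum [10,11], for spherical collisionless matter close to dust [12], and for spherical fluids [13,14]. To our knowledge, none treats a fluid star with $q>1$, and none decides whether $q_c$ is a criterion.

In this paper, we settle both points. We prove that black holes form for every value of $q$. We also prove that they form for every value of $q_c$, so the proposed criterion is not valid in general. The main step is a nonlinear stability theorem for a thin vortex. Its vorticity is not small, so it is not covered by continuous dependence on initial data.

The paper is organized as follows. Section II gives the equations and definitions. Section III constructs the initial conditions and states four theorems, which are proved in Sec. IV. Section V is a summary. We set $G=c=1$ and use Cartesian coordinates $(x^1,x^2,z)$, with spherical radius $r$ and cylindrical radius $\varpi$. Indices $A,B$ take the values $1,2$. The axial Killing vector is $\xi=x^1\partial_2-x^2\partial_1$, and $\xi^\flat=x^1dx^2-x^2dx^1$.

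## II. SUMMARY OF FORMULATION

The fluid has rest-mass density $\rho$ and four-velocity $u^\mu$. Its pressure, energy density, and specific enthalpy are
$$P=K\rho^\Gamma,\qquad e=\rho+\frac{P}{\Gamma-1},\qquad h=\frac{e+P}{\rho}. \tag{1}$$
With $H=\ln h$ and $c_s^2=dP/de\in(0,1)$, the Euler equations are
$$u^\nu\nabla_\nu u^i+(g^{i\nu}+u^iu^\nu)\partial_\nu H=0,\qquad u^\nu\partial_\nu H+c_s^2\nabla_\nu u^\nu=0, \tag{2}$$
where $u^0$ is fixed by normalization.

On a slice with metric $\gamma_{ij}$ and extrinsic curvature $K_{ij}$, the constraints are
$$16\pi E={}^{(3)}\!R+(K^k{}_k)^2-K_{ij}K^{ij},\qquad 8\pi S_i=D^j(K_{ij}-\gamma_{ij}K^k{}_k). \tag{3}$$
Here $E=(e+P)w^2-P$, $S_i=(e+P)wu_i$, and $w=(1-v^2)^{-1/2}$ is the Lorentz factor. The fluid variables are recovered from $e=E-S_iS^i/(E+P)$. The $e$-derivative of the right side is $c_s^2v^2<1$, so the recovery is smooth wherever $e>0$.

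By a *star* we mean an axisymmetric, asymptotically flat initial data set on $\mathbb R^3$ with smooth geometry, whose density is positive exactly on an open coordinate ball. Put $\rho_*=\rho w\sqrt{\det\gamma}$ and $j=hu_\varphi$. We call the star *corotating* if $j/\varpi^2$ is continuous and positive on the closed ball.

Following [4], we define the conserved distributions
$$m_*(j)=\int_{j'<j}\rho_*\,d^3x,\qquad J(j)=\int_{j'<j}\rho_*j'\,d^3x,$$
and the spin parameters
$$q_*(j)=\frac{J(j)}{m_*(j)^2},\qquad q(j)=\frac{M_*^2}{M^2}\,q_*(j),\qquad q_c=\lim_{j\to0}q(j), \tag{4}$$
where $M_*$ is the total rest mass. For a corotating star, rescale $x^A$ by $\sqrt j$ and use dominated convergence. This shows that $m_*(j)/j$ has a limit as $j\to0$. Since $J(j)=jm_*(j)-\int_0^jm_*\,dj'$, we obtain
$$q_c=\frac{M_*^2}{M^2}\left[2\pi\int_{\rm axis}\frac{\rho_*}{j/\varpi^2}\,dz\right]^{-1}. \tag{5}$$

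To compare a solution with a reference solution $\bar g$, we impose the wave gauge $g^{\alpha\beta}(\Gamma^\mu_{\alpha\beta}-\bar\Gamma^\mu_{\alpha\beta})=0$. The Einstein equations become
$$g^{\alpha\beta}\partial_\alpha\partial_\beta g_{\mu\nu}=Q_{\mu\nu}(t,x,g,\partial g)-16\pi\left(T_{\mu\nu}-\tfrac12g_{\mu\nu}T\right), \tag{6}$$
with $Q$ smooth. For $V=(g,\partial g,u^i,H)$, Eqs. (2) and (6) take the form
$$\partial_tV+\mathcal A^i(V)\partial_iV=\mathcal B(t,x,V). \tag{7}$$
This system has a smooth positive symmetrizer when $\rho>0$, the slices are spacelike, and $\partial_t$ is timelike [15,16].

We use three standard facts [15–17].

1. A smooth solution of a symmetrizable hyperbolic system exists locally and is unique. It continues as long as its $H^3$ norm is bounded and it stays in a compact subset of the domain of hyperbolicity.
2. On a compact domain of dependence, existence persists under small smooth changes of the data and of the coefficients, and the solution changes continuously. We call this Cauchy stability.
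3. If the constraints and the gauge condition hold initially, a solution of (7) solves the Einstein–Euler equations in the domain of dependence.

We say that a star *forms a black hole* if it has no closed trapped or marginally trapped surface initially, and its smooth evolution contains a closed trapped surface. In our examples this surface lies in the domain of dependence of a ball strictly inside the star, so the treatment of the stellar surface is irrelevant. By Penrose's theorem [18], any globally hyperbolic development of the whole star that contains this domain is future null incomplete.

For $\gamma_{ij}=\psi^4\delta_{ij}$, initial trapped and marginally trapped surfaces are excluded by
$$1+2r\,\partial_r\ln\psi>r\psi^2(K_{ij}K^{ij})^{1/2}\quad\text{everywhere}. \tag{8}$$
Indeed, every coordinate sphere then has positive outgoing null expansion. By comparison, so does any closed surface at its point of largest $r$.

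## III. INITIAL CONDITIONS AND STATEMENTS

### A. Nonrotating progenitors

We first need spherical solutions that stay smooth until a trapped surface forms. Write the metric in comoving form,
$$ds^2=-N^2dt^2+X^2dy^2+R^2(d\theta^2+\sin^2\theta\,d\varphi^2).$$
Put $U=R_t/N$ and $W=R_y/X$, and define $\mathcal M$ by $W^2=1+U^2-2\mathcal M/R$. The null expansions of a sphere are $2(U\pm W)/R$.

We have $\rho=n(y)/(XR^2)$ for a time-independent function $n$, and we may take $N=1/h$. The Misner–Sharp equations [19] are
$$
\begin{aligned}
&R_t=NU,\qquad \mathcal M_t=-4\pi R^2PNU,\qquad X_t=NU_y/W,\\
&U_t=\frac{NWc_s^2}{X}\left(\frac{X_y}{X}+\frac{2XW}{R}-\frac{n'}{n}\right)-N\left(\frac{\mathcal M}{R^2}+4\pi RP\right).
\end{aligned}\tag{9}
$$
They imply $W_t=UN_y/X$. When (9) is treated as an evolution system, the violations of $R_y=XW$ and $\mathcal M_y=4\pi R^2eXW$ obey linear homogeneous ordinary differential equations in $t$. These constraints therefore propagate.

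The first lemma perturbs a dust solution with a homogeneous core [20,21], an idea used for collisionless matter in [12].

**Lemma 1.** *Let $e_0(y)$ be smooth, positive, nonincreasing, and constant for $y\le1$. Suppose that $\mathcal M_0=4\pi\int_0^ye_0y'^2dy'<y/2$. Take the data $R=y$, $U=0$, $e=e_0$. There are $T$ and $v_0$ such that, for every $L>1$ and all sufficiently small $K$, the following hold.*

- *The solution is smooth on $0\le t\le T$, $y\le L$, and depends only on the data in $y\le L+1$.*
- *Its coordinate light speeds are below $v_0$.*
- *The sphere $y=1/2$ is trapped at $t=T$.*

*The same holds for $P=\kappa^2e$ with $\kappa$ sufficiently small.*

*Proof.* For dust, the solution is $R=yf(\mathcal Ht)$, where
$$\mathcal H^2=2\mathcal M_0/y^3,\qquad f(\alpha+\sin\alpha\cos\alpha)=\cos^2\alpha .$$
Both $\mathcal H(y)$ and $f$ are nonincreasing, and $0<W\le1$. Hence $X\ge R_y\ge f(\mathcal H_0t)$ and $R/y\ge f(\mathcal H_0t)$, where $\mathcal H_0=\mathcal H(0)$. The solution is thus smooth for $t<\pi/(2\mathcal H_0)$. Choose $T$ with $0<f(\mathcal H_0T)<\mathcal H_0^2/4$, and put $v_0=2/f(\mathcal H_0T)$. At $(T,1/2)$ we have $U<0$ and $2\mathcal M>R$, so this sphere is trapped.

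Now let $\kappa=\sqrt K$. For the linear equation of state, use instead the conserved density defined by $e=\rho^{1+\kappa^2}$. In either case, $P$, $N-1$, and $c_s^2$ equal $\kappa^2$ times smooth functions of $(\rho,\kappa)$, and $c_s^2/\kappa^2>0$ also at $\kappa=0$. Denote the dust solution by a subscript $d$ and substitute
$$(R,\mathcal M,U)=(R_d,\mathcal M_d,U_d)+\kappa^2(\tilde R,\tilde{\mathcal M},\tilde U),\qquad X=X_d+\kappa\tilde X .$$
On $1/4\le y\le L+1$, Eqs. (9) become
$$\tilde R_t=f_1,\quad \tilde{\mathcal M}_t=f_2,\quad \tilde X_t=\kappa\frac NW\tilde U_y+f_3,\quad \tilde U_t=\kappa\frac{NWc_s^2}{\kappa^2X^2}\tilde X_y+f_4 .$$
The $f_i$ contain no derivatives of the unknowns. They are smooth down to $\kappa=0$, because $X$ enters the undifferentiated terms only through $P$, $N-1$, or a term with a factor $c_s^2$.

This system is symmetrizable uniformly in $\kappa$, with speeds $O(\kappa)$ and zero initial data. At $\kappa=0$ it is an inhomogeneous linear system of ordinary differential equations. Cauchy stability therefore gives a bounded smooth solution on $[0,T]\times[1/3,L]$ for small $\kappa$.

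The Friedmann solution with the same central data also exists up to $T$ for small $\kappa$. By uniqueness, it agrees with this solution on $1/3\le y\le3/4$, and so it extends it smoothly to the center. Trapping and the speed bound are strict inequalities, so they persist. ∎

The second lemma allows a large pressure. Its mechanism, trapping from a nearly minimal sphere, also appears in [14].

**Lemma 2.** *For $P=(\Gamma-1)e$, there are spherical, time-symmetric data with compactly supported density and $\inf W>0$ whose smooth evolution contains a trapped sphere.*

*Proof.* Let $\varrho(r)\ge0$ be smooth and positive exactly for $r<1$. Let $\phi$ be the decaying solution of $\Delta\phi=-2\pi\varrho$. The data $\psi=1+s\phi$, $e=s\varrho\psi^{-5}$ satisfy the constraints, and
$$W=\frac{1+s(\phi+2r\phi')}{\psi}.$$
The function $\phi+2r\phi'$ is negative for $r>1$ and tends to zero at infinity. There is thus a first value $s_*$ of $s$ at which $W$ has a zero, say at $r_1>0$.

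At this zero $dW/dl=0$, where $l$ is proper radial distance. The constraint $8\pi R^2e=1-W^2-2R\,dW/dl$ gives $e>0$ there, so $r_1<1$. On this sphere, initially,
$$U=W=W_t=0,\qquad U_t=-N\left(\frac1{2R}+4\pi RP\right)<0 .$$
Hence $U\pm W<0$ for small $t>0$. By Cauchy stability, a trapped sphere also forms for $s$ slightly below $s_*$. ∎

### B. Method of adding rotation

Take spherical, time-symmetric data of mass $M_0$, with compactly supported density $e_0$ and $\inf W>0$. Write their metric in isotropic coordinates as $\psi_0^4\delta_{ij}$. We add rotation and an envelope of large radius $\Lambda$. As in [2,4], we prescribe a rotation law and then solve the constraints.

Let $\eta\ge0$ be smooth, radial, and positive exactly on the unit ball, with integral $\mu$. Let $\chi_0(r)\ge0$ be a smooth, compactly supported function equal to one on the support of $e_0$. Set
$$\hat E=\psi_0^8e_0+\Lambda^{-3}\eta(x/\Lambda),\qquad \hat S^i=\hat E\,\Omega\,\xi^i,\qquad \Omega=\Omega_1\chi_0+\Omega_2, \tag{10}$$
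with constants $\Omega_1\ge0$ and $0<\Omega_2\le\Lambda^{-7/4}$.

Solve $\Delta Y^i=8\pi\hat S^i$ with decay at infinity, and put $\hat A_{ij}=\partial_iY_j+\partial_jY_i$. Both $\hat S$ and $Y$ are divergence free. The data
$$\gamma_{ij}=\psi^4\delta_{ij},\qquad K_{ij}=\psi^{-2}\hat A_{ij},\qquad E=\psi^{-8}\hat E,\qquad S^i=\psi^{-10}\hat S^i$$
then satisfy (3), provided that
$$-\Delta\psi=2\pi\hat E\psi^{-3}+\tfrac18|\hat A|^2\psi^{-7},\qquad \psi\to1. \tag{11}$$
We have $|S|/E=\Omega\varpi$, and we call the rotation *rigid* when $\Omega_1=0$.

Let $\vartheta=\Omega_1+\Lambda^{-1}$ be small. The Newtonian integral for $Y$ gives
$$|\hat A|\le C\vartheta(1+r)^{-2}+C\Lambda^{-3/4}(\Lambda+r)^{-2}.$$
Let $\phi$ be the decaying solution of $-\Delta\phi=2\pi\Lambda^{-3}\eta(x/\Lambda)+|\hat A|^2/8$. Then $0\le\phi\le C\vartheta$.

The functions $\psi_0$ and $\psi_0+\phi$ are a subsolution and a supersolution of (11), whose right side decreases with $\psi$. Hence (11) has a unique positive solution. It lies between them and depends continuously on the parameters.

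It follows that
$$|\Delta(\psi-\psi_0)|\le C\vartheta(1+r)^{-4}+C\Lambda(\Lambda+r)^{-4},$$
and therefore
$$|\psi-\psi_0|+r|\partial(\psi-\psi_0)|+r|\hat A|\le C\vartheta . \tag{12}$$
Since $1+2r\partial_r\ln\psi_0=W$, condition (8) holds for small $\vartheta$. By elliptic regularity, the data converge smoothly on compact sets to the spherical data as $\vartheta\to0$. The fluid speed is at most $C(\Omega_1+\Lambda^{-3/4})$.

Finally,
$$M=\int\left(\hat E\psi^{-3}+\frac{|\hat A|^2}{16\pi\psi^7}\right)d^3x\to M_0+\mu,\qquad J=\int\hat E\,\Omega\varpi^2d^3x, \tag{13}$$
and
$$j=\frac{h\psi^2E}{(e+P)w}\,\Omega\varpi^2\ge\tfrac12\Omega\varpi^2 . \tag{14}$$
In particular, the star is corotating.

### C. Statement of the results

The first theorem concerns an arbitrary smooth evolution, which need not be close to spherical.

**Theorem 1.** *Consider a corotating star whose evolution is smooth on a cylinder $0\le t\le T$, $r\le L$ lying strictly inside the fluid. Suppose that the coordinates are axisymmetric and comoving, the slices are spacelike, and the coordinate light speeds are below $v_0$. Let*
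$$\mathcal D=\{0\le t\le T,\ r\le L-1-v_0t\}.$$
*For any prescribed $q_c>0$ and all sufficiently small $\delta>0$, there is a corotating star with this value of $q_c$ and with the same $\gamma_{ij}$, $M$, and $J$. Its evolution is smooth on $\mathcal D$. There it differs from the original by $O(\delta)$, in $C^1$ for the metric and in $C^0$ for the fluid.*

Null expansions depend continuously on the metric in $C^1$. A trapped surface in $\mathcal D$ therefore stays trapped however large $q_c$ is made. A surface with positive outgoing expansion keeps that property however small $q_c$ is made.

**Theorem 2.** *Let $1<\Gamma\le2$, and let $q$, $q_c$, and $\epsilon$ be any positive numbers. For a suitable $K$, there is a corotating star with these spin parameters that forms a black hole. Initially it is conformally flat and equatorially symmetric, its motion is purely azimuthal, and*
$$|\psi-1|,\quad r|K_{ij}|,\quad v,\quad P/\rho\ \le\ \epsilon\quad\text{everywhere}. \tag{15}$$
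*If only $q$ is prescribed, the rotation can be taken rigid.*

One might try to save the criterion by replacing $q_c$ with the minimum of $q(j)$, or by requiring $q(j)$ to be increasing as it is in [4]. The next result shows that even a large minimum does not exclude a black hole.

**Theorem 3.** *Let $1<\Gamma\le2$ and $Q>0$. For a suitable $K$, there is a corotating star that forms a black hole and has $q(j)\ge Q$ and $q_*(j)\ge Q$ for every $j>0$. Given $\epsilon>0$, if $\Gamma-1$ is sufficiently small, the star can also satisfy (15) with $P/e$ in place of $P/\rho$.*

The condition that does hold in general involves the horizon mass $M_{\rm AH}=(\text{area}/16\pi)^{1/2}$.

**Theorem 4.** *Consider an axisymmetric evolution of a corotating star that conserves $m_*(j)$. Let $\Sigma$ be an axisymmetric marginally trapped sphere that is stably outermost in the axisymmetric sense of [22]. Suppose that it bounds a regular region of a Cauchy slice containing rest mass $m$. Then $J(j)\le2M_{\rm AH}^2$ whenever $m_*(j)\le m$. In particular,*
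$$q_*(j)\le2\,(M_{\rm AH}/m)^2\qquad\text{if } m_*(j)=m. \tag{16}$$

## IV. PROOFS OF THE RESULTS

### A. Resetting the central spin parameter

We prove Theorem 1. We construct an approximate solution and control the error in norms adapted to the small scale, a strategy familiar from nonlinear geometric optics [23]. Bars denote the original solution, so $\bar u^i=0$. On the axis, symmetry gives
$$\bar g_{AB}=a^2(t,z)\,\delta_{AB},\qquad \bar g_{A0}=\bar g_{Az}=0 .$$

**Profiles and orders of magnitude.** Fix a smooth even function $F$ with
$$0\le F\le F(0)=1,\qquad |F^{(k)}(s)|\le C_k(1+s)^{-2-k}\quad(s\ge0).$$
Examples are the Gaussian law of [4] and the $j$-constant law $F=1/(1+s^2)$ of [24]. Define $G$ by $G(0)=0$ and $G'(s)=s^{-3}\int_0^sF(\tau)\tau^3d\tau$, so that $G''+3G'/s=F$. Below, $F$ stands for $F(\varpi/\delta)$, and $\beta=\delta^2G(\varpi/\delta)$. Direct differentiation gives
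$$\partial_B\partial_B(\beta\xi^A)=F\xi^A,\qquad \partial_B(\xi^A\partial_B\beta+\xi^B\partial_A\beta)=F\xi^A. \tag{17}$$

Let $\sigma=(\delta^2+\varpi^2)^{1/2}$ and $\ell=\ln(1/\delta)$. On a fixed compact region, we write $f\in\mathcal S^m$ if, for all $i,i',k$, there are $C$ and $n$ such that
$$|\partial_t^i\partial_z^{i'}\partial_\perp^kf|\le C\delta^2\ell^n\sigma^{m-k}.$$
Here $\partial_\perp$ denotes a derivative in $x^1$ or $x^2$. The following rules come from the product rule and $\delta\le\sigma$.

- A transverse derivative lowers $m$ by one.
- Multiplication by a smooth function preserves $m$, and raises it by one if the function vanishes on the axis.
- $\mathcal S^m\cdot\mathcal S^{m'}\subset\mathcal S^{m+m'+2}$.
- If $f\in\mathcal S^{-1}$ and $\Phi$ is smooth, then $\Phi(\bar V+f)-\Phi(\bar V)-\Phi'(\bar V)f\in\mathcal S^0$.

We have $F\xi\in\mathcal S^{-1}$ and $\beta\in\mathcal S^0$. We write $\simeq$ for equality modulo $\mathcal S^0$. In a term of class $\mathcal S^{-1}$, a smooth coefficient may thus be replaced by its value on the axis.

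**Step 1: Initial data.** Let $0\le\chi\le1$ be a smooth axisymmetric cutoff, supported strictly inside the star and equal to one on a smaller ball. Let $\lambda>-1$. Keep $\gamma_{ij}$ fixed and set
$$K_{ij}=\bar K_{ij}+b\,(\xi^\flat_i\partial_j\beta+\xi^\flat_j\partial_i\beta),\qquad b=8\pi\lambda\chi a^2\bar\rho\bar w\,\bar j/\varpi^2 . \tag{18}$$
*Define* $E$ and $S_i$ by (3), so that the constraints hold exactly. The change is compactly supported, so $M$ and $J$ are unchanged.

The added tensor lies in $\mathcal S^0$. Its trace lies in $\mathcal S^1$, because $\xi^A\partial_A\beta=0$. By (17),
$$E\simeq\bar E,\qquad S_i\simeq\bar S_i+\frac{b}{8\pi a^2}F\xi^\flat_i .$$
These changes tend to zero uniformly, so they determine a fluid with positive density.

On the axis, the derivatives of $H$ and $u_z$ with respect to $S_A$ vanish by symmetry, and $\partial u_A/\partial S_B=\delta_{AB}/[(\bar e+\bar P)\bar w]$. Consequently,
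$$H\simeq\bar H,\qquad u_i\simeq\bar u_i+a^2\omega_0F\xi^\flat_i,\qquad \omega_0(0,z)=\left.\frac{\lambda\chi\bar j}{a^2\bar h\varpi^2}\right|_{\rm axis}. \tag{19}$$
The remainder in $u_A$ vanishes on the axis, and its transverse gradient is $O(\delta\ell^n)$. It follows that
$$j=\bar j\,[1+\lambda\chi F+O(\delta\ell^n)] .$$
The new star is therefore corotating for small $\delta$.

By (5), as $\delta\to0$,
$$q_c\to\frac{\bar M_*^2}{M^2}\left[2\pi\int_{\rm axis}\frac{\bar\rho_*\,dz}{(1+\lambda\chi)\,\bar j/\varpi^2}\right]^{-1},$$
locally uniformly in $\lambda$. This limit tends to zero as $\lambda\downarrow-1$. It exceeds any given number for large $\lambda$, provided that $\chi=1$ on a sufficiently large part of the star.

By the intermediate value theorem, the prescribed $q_c$ is attained exactly for every small $\delta$, with $\lambda$ in a fixed compact subinterval of $(-1,\infty)$. All constants below are uniform on that interval.

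We retain the initial lapse and shift, and choose $\partial_tg_{0\mu}$ to satisfy the gauge condition. Then $\partial g\simeq\partial\bar g$ and $u^i\simeq\omega_0F\xi^i$ at $t=0$.

**Step 2: Approximate solution.** On the axis, the matrix $\bar\Gamma^A_{0B}$ commutes with rotations. There are thus functions $\lambda_1(t,z)$ and $\lambda_2(t,z)$ such that
$$\bar\Gamma^A_{0B}\big|_{\rm axis}\,\xi^B=\lambda_1\xi^A-\lambda_2x^A .$$
Also, $\bar\Gamma^z_{0B}=0$ on the axis. Define the approximate solution by
$$u^i=\omega\xi^i,\qquad \omega=\omega_0(t,z)F,\qquad H=\bar H+p,\qquad g=\bar g+k,$$
where
$$\partial_t\omega_0+(2\lambda_1+\partial_t\bar H)\,\omega_0=0, \tag{20}$$
$$p=a^2\delta^2\int_0^{\varpi/\delta}\left[\omega_0^2F(s)^2+2\bar u^0\lambda_2\omega_0F(s)\right]s\,ds, \tag{21}$$
$$k_{\mu\nu}=-16\pi a^4(\bar e+\bar P)\,\omega_0\,\beta\,(\bar u_\mu\xi^\flat_\nu+\xi^\flat_\mu\bar u_\nu). \tag{22}$$
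In (20)–(22), the barred coefficients are evaluated on the axis. These equations describe, respectively, the spin-up of the vortex, the pressure that balances it, and its frame dragging. We have $p\in\mathcal S^0$ and $k\in\mathcal S^1$.

We now check the field equations. Since $\bar u_A=0$ on the axis, normalization gives $u^0\simeq\bar u^0$. The Christoffel symbols also change only by $\mathcal S^0$. In the second equation of (2), $\xi$ is divergence free and annihilates every axisymmetric scalar. Only time derivatives of $u^0$, $p$, and $\det g$ remain, so the residual is in $\mathcal S^0$.

In the first equation of (2), the $z$ component has residual in $\mathcal S^0$, because $\bar g^{zB}$ and $\bar\Gamma^z_{0B}$ vanish on the axis. For the transverse components we use $\xi^j\partial_j\xi^A=-x^A$. Their residual is, modulo $\mathcal S^0$,
$$\bar u^0\left[\partial_t\omega+(2\lambda_1+\partial_t\bar H)\omega\right]\xi^A-(\omega^2+2\bar u^0\lambda_2\omega)\,x^A+a^{-2}\partial_Ap .$$
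This vanishes by (20) and (21).

In (6), $Q$ and the trace $T$ change only by $\mathcal S^0$, while
$$T_{\mu\nu}-\bar T_{\mu\nu}\simeq(\bar e+\bar P)a^2\omega\,(\bar u_\mu\xi^\flat_\nu+\xi^\flat_\mu\bar u_\nu).$$
The left side of (6) changes by $a^{-2}\partial_B\partial_Bk_{\mu\nu}$, modulo $\mathcal S^0$. These two changes cancel by (17) and (22).

Let $V_a$ be the resulting approximation to $V$, and let $\mathcal R$ be its residual in (7). We have shown that
$$\mathcal R\in\mathcal S^0,\qquad V(0)-V_a(0)\in\mathcal S^0 . \tag{23}$$
Moreover,
$$|V_a-\bar V|\le C\delta,\qquad |\partial^mV_a|\le C(1+\delta^2\sigma^{-1-m})\le C\delta^{1-m}\quad(m\ge1). \tag{24}$$
For $\omega\xi$ these bounds are immediate and contain no logarithm. For the terms in $\mathcal S^0$, use $\delta^2\ell^n\sigma^{-m}\le C(1+\delta^2\sigma^{-1-m})$. This follows by treating $\sigma\ell^n\le1$ and $\sigma\ell^n>1$ separately.

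**Step 3: Estimate of the error.** Let $\zeta(x)$ be a smooth axisymmetric cutoff, equal to one for $r\le L-1$ and supported in $r<L$. On $\mathbb R^3$ we solve
$$\partial_tZ+\zeta\mathcal A^i(V_a+Z)\partial_iZ=\zeta(\mathcal CZ-\mathcal R),\qquad Z(0)=\zeta\,[V(0)-V_a(0)]. \tag{25}$$
Here the mean value formula defines $\mathcal C$ through
$$\mathcal CZ=\mathcal B(V_a+Z)-\mathcal B(V_a)-[\mathcal A^i(V_a+Z)-\mathcal A^i(V_a)]\partial_iV_a .$$
Thus $\mathcal C$ is smooth in $(t,x,V_a,Z)$ and affine in $\partial V_a$. The error $Z$ is supported in the support of $\zeta$. Where $\zeta=1$, the sum $V_a+Z$ solves (7).

With $\|\cdot\|$ denoting the $L^2$ norm and $\partial$ the spatial gradient, define
$$\mathcal N(Z)=\|Z\|+\|\partial Z\|+\delta\|\partial^2Z\|+\delta^2\|\partial^3Z\| .$$
Integrating the bounds that define $\mathcal S^0$, we obtain from (23)
$$\mathcal N(Z(0))+\mathcal N(\zeta\mathcal R)\le C\delta^2\ell^n .$$
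Agmon's inequality $\|f\|_\infty^2\le C\|\partial f\|\,\|\partial^2f\|$ gives
$$\|Z\|_\infty\le C\delta^{-1/2}\mathcal N,\qquad \|\partial Z\|_\infty\le C\delta^{-3/2}\mathcal N . \tag{26}$$

Assume, as a bootstrap hypothesis, that $|Z|\le\delta$ and $|\partial Z|\le1$. The symmetrizer is then uniformly positive. Its first space and time derivatives are bounded, by (24) and (25). The undifferentiated energy estimate therefore has uniform constants.

Next apply $k=1,2,3$ derivatives to (25) and multiply by $\delta^{k-1}$. Apart from the residual and the principal part, each term is a product of derivatives of $V_a$ and $Z$. Let $\partial^mZ$ be its highest derivative of $Z$. There are three cases.

(a) Suppose that $m\ge1$ and all other factors of $Z$ carry at most one derivative. By (24), the remaining factors are bounded by $C\delta^{m-k}$. The weighted term has norm at most $C\delta^{m-1}\|\partial^mZ\|\le C\mathcal N$.

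(b) Two factors carry at least two derivatives of $Z$ only in the term $\delta^2\partial^2Z\,\partial^2Z$, for $k=3$. The Gagliardo–Nirenberg inequality bounds its norm by $C\delta^2\|\partial Z\|_\infty\|\partial^3Z\|\le C\mathcal N$.

(c) Suppose that $m=0$. The term is bounded by $C|Z|$ unless all $k$ derivatives fall on the factor $\partial V_a$ in $\mathcal C$. In that case (24) gives the bound
$$C\delta^{k-1}|\partial^{k+1}V_a|\,|Z|\le C(1+\delta^2\sigma^{-3})|Z| .$$

The weight in (c) is as large as $\delta^{-1}$, but it is concentrated near the axis. On each plane $z=\text{const}$, use Hölder's inequality and the Sobolev inequality $\|f\|_{L^{2s}(\mathbb R^2)}\le C\sqrt s\,\|f\|_{H^1(\mathbb R^2)}$. For $s\ge2$ they give
$$\int\delta^4\sigma^{-6}|Z|^2d^2x\le C\delta^{-2/s}\,s\,\|Z\|^2_{H^1(\mathbb R^2)} .$$
Choosing $s=\ell$ and integrating in $z$, we find
$$\|\delta^2\sigma^{-3}Z\|\le C\sqrt\ell\,\mathcal N .$$

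The energy estimates and Gronwall's inequality now yield
$$\mathcal N(Z(t))\le C\delta^2\ell^n\exp(CT\sqrt\ell)\le\delta^{7/4}$$
for small $\delta$. By (26), $|Z|\le C\delta^{5/4}$ and $|\partial Z|\le C\delta^{1/4}$. This improves the bootstrap hypothesis, so $Z$ exists and is smooth up to $t=T$.

On $\mathcal D$ we have $\zeta=1$ and $|V_a+Z-\bar V|\le C\delta$. The lateral boundary of $\mathcal D$ is thus spacelike for the new metric, and the gauge condition propagates throughout $\mathcal D$. Hence $V_a+Z$ solves the Einstein–Euler equations there. This proves Theorem 1. ∎

### B. Collapse for arbitrary $q$ and $q_c$

We prove Theorem 2. In Lemma 1, take $e_0$ to be a small multiple of a fixed, rapidly decreasing profile. The isotropic conformal factor satisfies
$$2\ln\psi_0(y)=\int_y^\infty(W^{-1}-1)\,\frac{dy'}{y'} .$$
We can therefore arrange that $|\psi_0-1|<\epsilon/2$, and this remains true if $e_0$ is cut off at large radius.

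Let $T$ and $v_0$ be given by the lemma, and put $L=2v_0T+6$. Cut off $e_0$ smoothly beyond $y=L+1$. Fix $K$ small enough for the lemma and for $P/\rho<\epsilon/2$.

Apply Sec. III B with $\Omega_1=0$ and $\Omega_2=\nu/\Lambda^2$. By (13), as $\Lambda\to\infty$,
$$\frac J{M^2}\to\frac{\nu}{(M_0+\mu)^2}\int\eta\,\varpi^2d^3x,$$
locally uniformly in $\nu>0$. For every large $\Lambda$, the intermediate value theorem gives a value of $\nu$, bounded independently of $\Lambda$, for which $J/M^2$ equals the prescribed $q$.

For large $\Lambda$, these rigidly rotating stars satisfy (8) and (15). Their data converge smoothly on $y\le L$ to the spherical data. By Cauchy stability, their evolution is smooth on $y\le L-1-v_0t$, $0\le t\le T$, and the sphere $y=1/2$ is trapped at $t=T$. This proves the assertion about rigid rotation.

Now fix one such star. Use Cartesian coordinates with radius $y$ initially, and carry them along the flow. For large $\Lambda$, they are close to the previous coordinates and cover the cylinder $r\le v_0T+4$. The trapped surface lies in the region $\mathcal D$ of this cylinder.

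Theorem 1 then sets $q_c$ to the prescribed value, leaves $q$ unchanged, and preserves the trapped surface. For small $\delta$ it also preserves (8) and (15). We choose $\chi$ equatorially symmetric. Finally, the reflection $\varphi\to-\varphi$ preserves $\gamma_{ij}$ and reverses the tensor (18). Hence $S_i$, and with it the velocity, remains purely azimuthal. ∎

### C. Collapse with $q(j)$ large everywhere

We prove Theorem 3. Equation (1) can be written as
$$e=\frac P{\Gamma-1}+K^{-1/\Gamma}P^{1/\Gamma}.$$
If $P$ is used as the thermodynamic variable, the equations depend smoothly on $K^{-1/\Gamma}$. As $K\to\infty$ they tend to those for $P=(\Gamma-1)e$.

Take the spherical data of Lemma 2 and apply Sec. III B. By Cauchy stability, there are $\vartheta_0$ and $K_0$ such that a black hole forms whenever $\vartheta\le\vartheta_0$ and $K\ge K_0$. Fix $\Omega_1=\vartheta_0/2$, and set $\Omega_2=\Lambda^{-7/4}$.

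By (14), fluid with specific angular momentum below $j$ has $\varpi^2<2j/\Omega$. On the support of $e_0$, we have $\Omega\ge\Omega_1$ and $\rho_*\le CK^{-1/\Gamma}$. Elsewhere, we have $\Omega\ge\Lambda^{-7/4}$, $\rho_*\le C\Lambda^{-3}$, and $|z|\le\Lambda$. Therefore, for every $j$,
$$m_*(j)\le\varsigma j,\qquad \varsigma=C\left(\frac{K^{-1/\Gamma}}{\Omega_1}+\Lambda^{-1/4}\right),$$
with $C$ independent of $K$ and $\Lambda$. It follows that
$$J(j)=\int_0^jj'\,dm_*(j')\ge\frac{m_*(j)^2}{2\varsigma},\qquad\text{so}\qquad q_*(j)\ge\frac1{2\varsigma}.$$

The mass $M$ is bounded independently of $K$ and $\Lambda$. For fixed $K$, the envelope has $\rho/E\to1$ outside the support of $\chi_0$ as $\Lambda\to\infty$. Hence $M_*\ge\mu/2$ for large $\Lambda$. Choosing first $K$ and then $\Lambda$ large makes both $q_*(j)$ and $q(j)$ at least $Q$.

If $\Gamma-1=\kappa^2$ is small, we may start from the weak-field data of Lemma 1 for $P=\kappa^2e$, cut off as in Sec. IV B. The same argument applies, and $P/e\le\Gamma-1$. This proves the last assertion. ∎

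### D. The necessary condition

We prove Theorem 4. Jaramillo, Reiris, and Dain [22] proved the following. In a spacetime obeying the dominant energy condition, an axisymmetric, stably outermost, marginally trapped surface satisfies $8\pi|J_\Sigma|\le\text{area}$, where $J_\Sigma$ is its Komar angular momentum. In our notation, $J_\Sigma\le2M_{\rm AH}^2$.

Let $\mathcal V$ be the region bounded by $\Sigma$. The momentum constraint and the Killing equation give $J_\Sigma=\int_{\mathcal V}\rho_*j'd^3x$. The integral of $\rho_*(j'-j)$ over a set is smallest when that set is $\{j'<j\}$. Hence
$$J_\Sigma-jm\ge J(j)-jm_*(j).$$
If $m\ge m_*(j)$, this gives $J(j)\le J_\Sigma\le2M_{\rm AH}^2$. Conservation allows $J(j)$ and $m_*(j)$ to be evaluated on the initial slice. ∎

We close this section by comparing these results with the simulations. The right side of (16) equals one for a horizon with the area of an extreme Kerr black hole of mass $m$. The value one thus arises when the gravitational mass of the seed black hole is close to its rest mass. It then constrains the spin at the finite mass of the seed.

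In the models of [4], $q(j)$ varies slowly near the center, and the gravitational and rest masses are close. This plausibly explains why $q_c\approx1$ was a good estimate of the threshold there. Theorem 2 separates $q_c$ from the spin of the seed. Theorem 3 separates the rest mass of the seed from its gravitational mass.

## V. SUMMARY

We have studied black hole formation in rotating polytropes with $1<\Gamma\le2$, using the full Einstein–Euler equations. We have proved the following.

(I) The central spin parameter $q_c$ can be given any positive value, at fixed $M$ and $J$, with an arbitrarily small change in a smooth interior evolution.

(II) Every pair $(q,q_c)$ is realized by a cold, slowly moving, weak-field star that forms a trapped surface. Every $q$ is realized with rigid rotation.

(III) A lower bound on $q(j)$, however large and even if it holds for all $j$, does not exclude a trapped surface.

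(IV) A stable axisymmetric horizon must satisfy (16), which involves the spin at the enclosed rest mass and the area of the horizon.

Result (II) turns the observation in [4] that $q>1$ permits black hole formation into a theorem for all $q$. Results (I)–(III) show that the accompanying criterion $q_c\lesssim1$ is a property of particular families of stars and not a general law.

Our stars are constructed for these purposes and are not equilibrium progenitors. The examples with large $q_c$ in (II) use a narrow vortex. Those in (III) have a large specific internal energy in the core, and for general $\Gamma$ they start close to having a horizon. We have not followed the evolution beyond the trapped surface, so we make no claim about the final black hole or its disk. It remains open whether a cold, weak-field star with $q(j)>1$ for every $j$ can form a black hole in axisymmetry. By (16), for large $q(j)$ this would require concentrating much more energy in the seed than its rest mass.

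## References

[1] T. Nakamura, Prog. Theor. Phys. **65**, 1876 (1981).

[2] R. F. Stark and T. Piran, Phys. Rev. Lett. **55**, 891 (1985).

[3] T. W. Baumgarte and S. L. Shapiro, arXiv:astro-ph/9909237.

[4] Y. Sekiguchi and M. Shibata, arXiv:gr-qc/0403036.

[5] Y. Sekiguchi and M. Shibata, arXiv:astro-ph/0504567.

[6] M. D. Duez, S. L. Shapiro, and H.-J. Yo, arXiv:gr-qc/0401076.

[7] B. Giacomazzo, L. Rezzolla, and N. Stergioulas, arXiv:1105.0122.

[8] A. T.-L. Lam, M. Shibata, and S. Fujibayashi, arXiv:2609.00200.

[9] R. Croft, G. García-Moreno, and P. Pani, arXiv:2611.13266.

[10] D. Christodoulou, *The Formation of Black Holes in General Relativity* (European Mathematical Society, 2009).

[11] X. Chen and S. Klainerman, arXiv:2607.11236.

[12] H. Andréasson and G. Rein, arXiv:2410.06701.

[13] A. Y. Burtscher and P. G. LeFloch, arXiv:1411.3008.

[14] R. Stańczy and D. Bors, arXiv:2612.20737.

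[15] Y. Choquet-Bruhat, *General Relativity and the Einstein Equations* (Oxford University Press, 2009).

[16] A. D. Rendall, J. Math. Phys. **33**, 1047 (1992).

[17] T. Kato, Arch. Ration. Mech. Anal. **58**, 181 (1975).

[18] R. Penrose, Phys. Rev. Lett. **14**, 57 (1965).

[19] C. W. Misner and D. H. Sharp, Phys. Rev. **136**, B571 (1964).

[20] R. C. Tolman, Proc. Natl. Acad. Sci. USA **20**, 169 (1934).

[21] J. R. Oppenheimer and H. Snyder, Phys. Rev. **56**, 455 (1939).

[22] J. L. Jaramillo, M. Reiris, and S. Dain, arXiv:1106.3743, Theorem 1 and Definition 1.

[23] O. Guès, Asymptotic Anal. **6**, 241 (1993).

[24] H. Komatsu, Y. Eriguchi, and I. Hachisu, Mon. Not. R. Astron. Soc. **237**, 355 (1989).
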